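\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,thm-restate,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\definecolor{definecolor}{rgb}{0,0.1,0.55}
\def\define#1{\textbf{\textcolor{definecolor}{#1}}}

\title{On the size of $k$-irreducible triangulations of arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation is $k$-irreducible if its shortest non-contractible cycles have length $k$ and cover all of its edges. We prove that such a triangulation of a surface of Euler genus $g$, orientable or not, has fewer than $18k^2g$ edges. Delecroix, Fontaine and de Mesmay [\emph{SoCG 2026}] obtained the bound $483k^2g$ for orientable surfaces and left the non-orientable case open. We also determine the maximum number of vertices on two surfaces. It is $k(k-1)+1$ on the projective plane, as conjectured by Melzer, and $k^2+(k-2)^2$ on the torus when $k\ge7$.
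\end{abstract}

\section{Introduction}

In this article, a \define{triangulation} is a simple graph embedded in a closed surface other than the sphere, with all faces being disks bounded by three edges. Its \define{edge-width} is the smallest length of a non-contractible closed walk, and a closed walk of this kind with that length is a \define{systole}. For $k\ge3$, a triangulation is \define{$k$-irreducible} if it has edge-width $k$ and each of its edges lies on a systole. These are the triangulations of edge-width $k$ in which no edge can be contracted without lowering the edge-width.

For $k=3$ one recovers the classical irreducible triangulations. Barnette and Edelson~\cite{BE} showed that each surface has finitely many of them, and Joret and Wood~\cite{JW} bounded their number of vertices by $13g-4$, where $g$ is the Euler genus. For general $k$, finiteness is due to Malni\v{c} and Nedela~\cite{MN}, and Gao, Richter and Seymour~\cite{GRS} gave the bound $k^{O(k)}g^2$ on the number of edges. They expected a bound linear in $g$, and Melzer~\cite{Mel} suggested $O(k^2g)$.

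Delecroix, Fontaine and de Mesmay~\cite{DFM} recently established this for orientable surfaces, with the bound $966k^2h$ in orientable genus $h=g/2$. Their proof uses a theorem of Schrijver on systems of curves that is only known in the orientable setting, and the projective plane is the only non-orientable surface that they treat. Our main result covers all surfaces and has a much smaller constant.

\begin{restatable}{theorem}{main}\label{th:main}
A $k$-irreducible triangulation of a surface of Euler genus $g\ge1$ has at most $(18g-15)k^2$ edges. If the surface is orientable of genus $h$, it has fewer than $30k^2h$ edges.
\end{restatable}

The order $k^2g$ is optimal~\cite[Section~6.2]{Mel}, and it is asked in~\cite{DFM} to find the right constant in some asymptotic regime. We answer this on two surfaces, where we obtain the exact maximum. On the projective plane, the best upper bound was $2k(2k-1)/3$ vertices~\cite{DFM}, while Melzer built examples with $k(k-1)+1$ vertices and conjectured that they are the largest.\footnote{We quote Melzer's thesis through the account given in~\cite{DFM}. We claim no novelty for the examples in Theorems~\ref{th:proj} and~\ref{th:torus}, only for the upper bounds.} We prove this conjecture.

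\begin{restatable}{theorem}{proj}\label{th:proj}
For every $k\ge3$, the maximum number of vertices of a $k$-irreducible triangulation of the projective plane is $k(k-1)+1$.
\end{restatable}

\begin{restatable}{theorem}{torus}\label{th:torus}
A $k$-irreducible triangulation of the torus has at most $\max\{k^2+(k-2)^2,\,3k^2/2\}$ vertices, and for every $k\ge3$ there is one with $k^2+(k-2)^2$ vertices. In particular, the maximum is $k^2+(k-2)^2$ for $k\ge7$.
\end{restatable}

On both surfaces the maximum number of edges is thus $(3-o(1))k^2g$ as $k\to\infty$. Hence the constant $18$ in Theorem~\ref{th:main} cannot be lowered below $3$. We do not close this gap; see Section~\ref{S:open}.

\subparagraph*{Covered disks.} The three theorems come from one inequality about disks. Call a triangulated disk \define{covered} if each of its edges lies on a shortest path between two boundary vertices. To every triple of vertices we attach a signed area, computed from their distances to the boundary. This area is additive, it is bounded above in terms of the pairwise distances in the triple, and it is at least $2$ on each face of a covered disk. So the number of faces is controlled by the distances between boundary vertices (Proposition~\ref{pr:area}). No system of curves is involved, and orientability of the ambient surface plays no role.

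\subparagraph*{Connections to systolic geometry.} Expressing an area through distance functions to boundary points, using their cyclic order and Stokes' formula, is the method of Ivanov's proof of the Finsler version of Pu's inequality~\cite{Iva}, which builds on Burago and Ivanov~\cite{BI}. Cossarini~\cite{Cos} gave a discrete version for square-celled disks. These works use it to bound the area of a disk from below. We use it in the opposite direction, as suits the view of~\cite{DFM} that bounds on $k$-irreducible triangulations are reverse systolic inequalities.

\subparagraph*{Related works.} The plan for Theorem~\ref{th:main}, namely to cut the surface into disks of total perimeter $O(kg)$ and to bound the size of each disk by $O(k)$ times its perimeter, is that of~\cite{DFM}. We carry out both steps differently. The second case of Lemma~\ref{le:step} is the usual tree--cotree argument, see~\cite{Epp}. Lemma~\ref{le:calibration} is an instance of the integrality of length norms on the torus, which Schrijver~\cite{Sch93,Sch94} used to study minimal toroidal graphs. We include the proofs.

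\subparagraph*{Organization of the paper.} Section~\ref{S:prelim} contains preliminaries. Section~\ref{S:area} proves the area inequality and Theorem~\ref{th:proj}. Section~\ref{S:disks} derives a bound linear in the perimeter, and Section~\ref{S:cut} cuts the surface and proves Theorem~\ref{th:main}. The torus is treated in Section~\ref{S:torus}.

\section{Preliminaries}\label{S:prelim}

\subparagraph*{Surfaces and triangulations.} We write $V(T)$, $E(T)$ and $F(T)$ for the vertices, edges and faces of a triangulation $T$ of a surface $S$ of Euler genus $g$. By Euler's formula,
\[
|E(T)|=\tfrac32|F(T)|\qquad\text{and}\qquad |V(T)|=\tfrac12|F(T)|+2-g .
\]
Graphs are viewed as metric spaces with edges of length one, and $d$ denotes the distance. A systole is always a cycle, that is, it repeats no vertex.

Every closed walk decomposes into cycles and edges traversed back and forth, and a simple closed curve in an annulus has winding number $0$ or $\pm1$. This gives the following.

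\begin{lemma}\label{le:annulus}
If all non-contractible cycles of a graph embedded in an annulus have length at least $k$, then a closed walk of winding number $m$ has length at least $|m|k$.
\end{lemma}

\subparagraph*{Pieces.} Cutting $S$ along a connected subgraph $H$ of $T$ that contains a cycle produces compact connected triangulated surfaces with boundary, the \define{pieces} of $H$. The \define{perimeter} of a piece is its number of boundary edges. The perimeters add up to $2|E(H)|$.

In a triangulated disk $D$, distances are measured in the graph of $D$. A \define{chord} is a shortest path between two boundary vertices. Thus $D$ is covered if each edge lies on a chord. We call $D$ \define{$k$-covered} if each edge lies on a chord of length at most $k$.

\begin{lemma}\label{le:covered}
If $T$ is $k$-irreducible and all pieces of $H$ are disks, then they are $k$-covered.
\end{lemma}

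\begin{proof}
A boundary edge is a chord. An interior edge of a piece $D$ lies on a systole, which meets $H$ because it is non-contractible. Following the systole in both directions until it hits $H$ gives a path of length at most $k$ between boundary vertices of $D$. Replacing it by a shorter path of $D$ with the same ends would give a shorter closed walk homotopic to the systole. So it is a chord.
\end{proof}

\section{An area inequality for covered disks}\label{S:area}

Let $D$ be an oriented triangulated disk with boundary vertices $p_0,\dots,p_{n-1}$ in positive order. For $a,b,c\ge0$, let $\sigma(a,b,c)$ be the area of the polygon
\[
\{(X,Y)\in\mathbb R^2:\ |X|\le a,\ |Y|\le b,\ |X-Y|\le c\}.
\]
This function is symmetric, non-decreasing in each variable, and at most $4ab$. When $a,b,c$ satisfy the triangle inequalities,
\begin{equation}\label{eq:sigma}
\sigma(a,b,c)=4ab-(a+b-c)^2=2(ab+bc+ca)-(a^2+b^2+c^2).
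\end{equation}
For a triple of vertices $\tau=(x_1,x_2,x_3)$, we set $\sigma(\tau)=\sigma(d(x_1,x_2),d(x_1,x_3),d(x_2,x_3))$. The main result of this section is the following.

\begin{proposition}\label{pr:area}
Let $D$ be a covered disk, and let $\mathcal P$ be any triangulation of the abstract polygon $p_0\cdots p_{n-1}$ by non-crossing diagonals. Then $2|F(D)|\le\sum_{\tau\in\mathcal P}\sigma(\tau)$.
\end{proposition}

For a vertex $x$, let $d_x\colon\partial D\to\mathbb R$ be the piecewise linear function $p\mapsto d(p,x)$, where $p$ ranges over all points of the boundary cycle. A triple $\tau=(x_1,x_2,x_3)$ defines a closed plane curve
\[
\gamma_\tau=(d_{x_2}-d_{x_1},\ d_{x_3}-d_{x_1})\colon\partial D\to\mathbb R^2 .
\]
The \define{area} $A(\tau)$ is the signed area enclosed by $\gamma_\tau$, that is, the integral over the plane of its winding number. Set $\varphi(x,y)=\oint_{\partial D}d_x\,\mathrm{d}(d_y)$. Integration by parts gives $\varphi(y,x)=-\varphi(x,y)$, and Green's formula gives
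\begin{equation}\label{eq:stokes}
A(x_1,x_2,x_3)=\varphi(x_1,x_2)+\varphi(x_2,x_3)+\varphi(x_3,x_1).
\end{equation}

\subparagraph*{Winding numbers and Voronoi cells.} Almost every point of the plane is of the form $z=(w_1-w_2,w_1-w_3)$, where no two of the real \define{weights} $w_1,w_2,w_3$ differ by an integer. Fix such a point. Give each vertex $v$ of $D$ the \define{label} $i$ that minimizes $d(v,x_i)+w_i$. If $v$ has label $i$, so does every vertex on a shortest path from $v$ to $x_i$. Hence the vertices with a given label induce a connected subgraph, which we call a \define{cell}.

\begin{lemma}\label{le:winding}
The winding number of $\gamma_\tau$ around $z$ is the number of turns that the labels of $p_0,\dots,p_{n-1},p_0$ make around the cycle $1\to2\to3\to1$. It belongs to $\{-1,0,1\}$. Consequently, $|A(\tau)|\le\sigma(\tau)$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the set of points $(X,Y)$ at which the $i$th of the numbers $w_1$, $X+w_2$, $Y+w_3$ is a smallest one. These are three closed sectors with apex $z$, in counterclockwise order. If $p_j$ has label $i$, then $\gamma_\tau(p_j)$ is interior to $\Sigma_i$. For the point $p$ at distance $t$ from $p_j$ on the edge $p_jp_{j+1}$, we have
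\[
d(p,x_i)=\min\{d(p_j,x_i)+t,\ d(p_{j+1},x_i)+1-t\}.
\]
So $d(p,x_i)+w_i$ can only be minimized by the label of $p_j$ or that of $p_{j+1}$. Along this edge, $\gamma_\tau$ therefore avoids the sector of any other label. This proves the first assertion.

If the labels made two turns or more, the boundary would contain four vertices labelled $1,2,1,2$ in cyclic order. Joining them inside their cells would give two disjoint paths of the disk with interlaced ends, which is impossible. Finally, by the triangle inequality, $\gamma_\tau$ stays in the convex polygon whose area defines $\sigma(\tau)$. Its winding number vanishes outside this polygon.
\end{proof}

\begin{lemma}\label{le:face}
If $D$ is covered and $\Delta$ is a positively oriented face, then $A(\Delta)\in\{2,3\}$.
\end{lemma}

\begin{proof}
Write $\Delta=(x_1,x_2,x_3)$. The lines $X=0$, $Y=0$ and $X=Y$ split the hexagon $|X|,|Y|,|X-Y|\le1$ into six triangles of area $1/2$. They correspond to the six orderings of three weights that pairwise differ by less than $1$. For such weights, a vertex is labelled by its nearest corner of $\Delta$, with ties going to the smaller weight. In particular, $x_i$ has label $i$.

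If some label is missing from the boundary, the winding number is $0$. Suppose that all three appear. The union of any two cells is connected by an edge of $\Delta$, so planarity forces each label to occupy an interval of the boundary. The cells also contain three disjoint paths from the corners of $\Delta$ to the boundary, so these intervals appear in the same cyclic order as the corners. The winding number is then $+1$. Thus $2A(\Delta)$ is the number of orderings for which all three labels appear on the boundary.

Say that a corner is \define{exposed} if some boundary vertex is strictly closer to it than to the other two corners. Let $u,v,w$ be the corners in any order, and take a chord through the edge $uv$. Let $p$ be its end on the side of $u$, and $q$ its end on the side of $v$. Then $d(p,v)=d(p,u)+1$, and hence $d(p,w)\ge d(p,u)$. Likewise $d(q,u)=d(q,v)+1$ and $d(q,w)\ge d(q,v)$. We draw two conclusions.

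First, if $w$ has the largest weight, then $p$ is labelled by $u$ and $q$ by $v$. In this case all three labels appear on the boundary if and only if $w$ is exposed. Each corner has the largest weight in two orderings, so $A(\Delta)$ is the number of exposed corners.

Second, one of $u$ and $v$ is exposed. Otherwise $d(p,w)=d(p,u)$ and $d(q,w)=d(q,v)$, which gives $d(p,q)\le d(p,u)+d(v,q)=d(p,q)-1$. As this applies to any two corners, at least two corners are exposed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:area}]
Orient the faces of $D$ and the triangles of $\mathcal P$ positively. Summing~\eqref{eq:stokes} over either family, the interior terms cancel. By Lemmas~\ref{le:face} and~\ref{le:winding},
\[
2|F(D)|\le\sum_{\Delta\in F(D)}A(\Delta)=\sum_{j\in\mathbb Z/n\mathbb Z}\varphi(p_j,p_{j+1})=\sum_{\tau\in\mathcal P}A(\tau)\le\sum_{\tau\in\mathcal P}\sigma(\tau).\qedhere
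\]
\end{proof}

Take for $\mathcal P$ the fan of triangles $(p_0,p_j,p_{j+1})$, $1\le j\le n-2$. The $j$th one has a side of length $1$ and another of length at most $\min(j,n-1-j)$. So every covered disk of perimeter $n$ satisfies
\begin{equation}\label{eq:fan}
|F(D)|\le2\sum_{j=1}^{n-2}\min(j,n-1-j)=2\left\lfloor\frac{(n-1)^2}{4}\right\rfloor .
\end{equation}
This is enough to settle the projective plane.

\proj*

\begin{proof}
Cutting a $k$-irreducible triangulation $T$ along a systole gives a disk of perimeter $2k$, which is covered by Lemma~\ref{le:covered}. By~\eqref{eq:fan}, $|F(T)|\le2k(k-1)$, and so $|V(T)|\le k(k-1)+1$.

For completeness we describe an example with equality. The dual graph $Q$ of an arrangement of $k$ projective lines in general position is a simple graph with $\binom k2+1$ vertices and $\binom k2$ quadrilateral faces. Add a vertex in each face and join it to the four corners. Any closed walk can be pushed into $Q$ without getting longer, and if it is non-contractible then it crosses all $k$ lines. So the edge-width is at least $k$. Any two consecutive sides of a face of $Q$ lie on a non-contractible $k$-cycle, traced by a generic line passing near the corresponding crossing. These two sides may be exchanged for two edges through the added vertex. Hence every edge lies on a systole.
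\end{proof}

\section{Disks covered by short chords}\label{S:disks}

When the chords are short, a better choice of $\mathcal P$ gives a bound linear in the perimeter.

\begin{proposition}\label{pr:disk}
A $k$-covered disk $D$ of perimeter $n\ge2k$ has at most $\frac52kn-3k^2$ faces.
\end{proposition}

\begin{proof}
If $2k\le n\le3k$, then $n^2/2\le\frac52kn-3k^2$ and~\eqref{eq:fan} suffices. Assume that $n>3k$.

Map each vertex $v$ to its nearest boundary vertex $\pi(v)$, with ties going to the smallest index. Each fibre of $\pi$ is connected and contains exactly one boundary vertex. Contracting a spanning tree of each fibre gives a multigraph in the disk whose vertices are all on the boundary and whose faces have three sides at most. Removing loops and merging parallel edges leaves a triangulation $\mathcal P$ of the boundary polygon. Each of its diagonals joins $\pi(u)$ to $\pi(v)$ for some edge $uv$ of $D$. Since $uv$ lies on a chord of length at most $k$,
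\[
d(\pi(u),\pi(v))\le d(u,\partial D)+1+d(v,\partial D)\le k .
\]

The length of a side or diagonal is the distance in $D$ between its ends. Let $e$ be a longest diagonal, let $m\le k$ be its length, and set $\psi(x)=\frac52mx-x^2$. For a triangle $\tau$ of $\mathcal P$, let $c$ be the length of the side that equals $e$ or separates $\tau$ from $e$, and let $a,b$ be the two other lengths. By~\eqref{eq:sigma}, and since $a+b-c\ge0$ and $a+b+3c\le5m$,
\[
\tfrac12\sigma(\tau)=c^2-a^2-b^2+\tfrac12(a+b-c)(a+b+3c)\le\psi(a)+\psi(b)-\psi(c).
\]
When we sum over $\mathcal P$, every diagonal other than $e$ appears once with each sign. Proposition~\ref{pr:area} yields
\[
|F(D)|\le n\psi(1)-2\psi(m)\le\tfrac52mn-3m^2 .
\]
The right-hand side increases with $m$ for $m\le5n/12$, and $m\le k<n/3$.
\end{proof}

\section{Cutting a $k$-irreducible triangulation into disks}\label{S:cut}

In this section, $T$ is a $k$-irreducible triangulation of a surface $S$ of Euler genus $g$. We prove the following.

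\begin{proposition}\label{pr:cut}
There is a connected subgraph $H$ of $T$ whose pieces are $f$ disks of perimeter at least $2k$, with $f\le g$ and $|E(H)|\le k+\frac32k(g+f-2)$. If $S$ is orientable, then $f\le g/2$.
\end{proposition}

We grow $H$ from a systole. The first lemma shows that systoles running parallel to the boundary of a piece stay close to $H$.

\begin{lemma}\label{le:parallel}
Let $H$ be a connected subgraph containing a systole. Let $C$ be a systole disjoint from $H$ which, together with a boundary component of a piece, bounds an annulus $N$ in this piece. Then every vertex of $C$ lies on a systole that meets $H$.
\end{lemma}

\begin{proof}
The non-contractible cycles of $N$ are homotopic to $C$ up to orientation, so they have length at least $k$. Suppose that no systole through some vertex $v$ of $C$ meets $H$. Orient $C$, and let $u_0,\dots,u_r$ be the neighbours of $v$ in $N$, in order around $v$, from its predecessor $u_0$ on $C$ to its successor $u_r$.

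We claim that each edge $vu_i$ lies on a non-contractible $k$-cycle $C_i$ of $N$. For $i\in\{0,r\}$, take $C_i=C$. Otherwise, let $B$ be a systole through $vu_i$, and let $P$ be the part of $B$ that starts with $vu_i$ and stops at its first return to $C$. Since $B$ avoids $H$, the path $P$ stays in $N$. If it returns at $v$, take $C_i=B$. If not, $P$ and a subpath $P'$ of $C$ bound a disk in $N$. As $B$ and $C$ are both systoles, exchanging $P$ and $P'$ shows that they have the same length. Replacing $P'$ by $P$ in $C$ gives $C_i$.

Orient each $C_i$ so that it winds around $N$ in the same direction as $C$. Then $C_0$ runs from $u_0$ to $v$, while $C_r$ runs from $v$ to $u_r$. So for some $i$, the cycle $C_i$ runs from $u_i$ to $v$ and $C_{i+1}$ runs from $v$ to $u_{i+1}$. Concatenate these two cycles at $v$, and shortcut $u_ivu_{i+1}$ by the edge $u_iu_{i+1}$. The resulting closed walk of $N$ has length $2k-1$ and winding number $2$, contradicting Lemma~\ref{le:annulus}.
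\end{proof}

An \define{ear} is a path, possibly closed, that meets $H$ exactly at its ends. A \define{lasso} is a cycle disjoint from $H$ together with a path connecting it to $H$. A \define{step} adds to $H$ an ear or a lasso lying in one piece $R$. It raises the cycle rank of $H$ by one, and topologically it cuts $R$ along an arc with both ends on $\partial R$. The step is \define{admissible} if it leaves $R$ connected, or splits it into two pieces neither of which is a disk.

\begin{lemma}\label{le:step}
Let $H$ be a connected subgraph containing a systole. In any piece $R$ that is not a disk, there is an admissible step adding at most $3k/2$ edges.
\end{lemma}

\begin{proof}
Set $\rho=\lfloor k/2\rfloor$, and suppose first that some vertex of $R$ is at distance more than $\rho$ from $H$. Then $R$ has an edge $uv$ with $d(u,H)=\rho$ and $d(v,H)=\rho+1$. No systole through $v$ meets $H$. So a systole $C$ through $uv$ lies in the interior of $R$, and by Lemma~\ref{le:parallel} it does not bound an annulus with a boundary component of $R$. Add the lasso formed by $C$ and a shortest path $P$ from $H$ to $C$. It has at most $k+\rho$ edges.

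After cutting along $C$, the path $P$ joins two distinct boundary components, so cutting along $P$ disconnects nothing. It remains to consider the case where $C$ separates $R$. The side not containing $P$ is not a disk, since $C$ is non-contractible. The other side could only become a disk if it were an annulus, which we excluded. The step is admissible.

Suppose now that all vertices of $R$ are within distance $\rho$ of $H$. Choose a breadth-first search forest of $R$ rooted at the boundary vertices. Let $\Gamma$ be the graph whose nodes are the faces of $R$ and whose links are dual to the interior edges outside the forest. It is connected, and its Euler characteristic is $\chi(R)\le0$, so it contains a cycle. Let $uv$ be an edge dual to a link of this cycle. Together with the forest paths from $u$ and $v$ to the boundary, it forms an ear or a lasso with at most $2\rho+1\le3k/2$ edges. Adding it leaves $R$ connected, because $\Gamma$ stays connected when that link is removed.
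\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cut}]
Start from a systole, and apply Lemma~\ref{le:step} until all pieces are disks. Let $f$ be their number. By Euler's formula the final graph has cycle rank $g+f-1$, so there were $g+f-2$ steps. This gives the bound on $|E(H)|$.

Count the initial systole as one more cut. Among the $g+f-1$ cuts, exactly $f-1$ are separating, and hence $g$ are not. No separating cut creates a disk, so each disk is created by its own non-separating cut. Thus $f\le g$.

Let $D$ be one of the disks. The cut that created it added an edge $e$ which lies on a cycle of $H$ and appears twice on $\partial D$. An arc of $D$ joining the two copies of the midpoint of $e$ projects to a closed curve that crosses this cycle exactly once, and is therefore non-contractible. The two arcs of $\partial D$ between these points project to closed curves homotopic to it. Each has length at least $k$, so $D$ has perimeter at least $2k$.

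Finally, let $S$ be orientable. The initial cut creates two boundary components and no disk. Each step either merges two boundary components or splits one in two, and there are $f$ of them at the end. Hence exactly $g/2$ of the $g+f-2$ steps are merges. A disk can only arise by merging the two boundary components of an annulus, so $f\le g/2$.
\end{proof}

We can now prove the main theorem, which we restate.

\main*

\begin{proof}
Take $H$ as in Proposition~\ref{pr:cut}. By Lemma~\ref{le:covered}, Proposition~\ref{pr:disk} applies to each of its $f$ pieces. Their perimeters add up to $2|E(H)|$, so
\[
|F(T)|\le5k|E(H)|-3k^2f\le\left(\tfrac{15}{2}g+\tfrac92f-10\right)k^2 .
\]
With $f\le g$, we get $|E(T)|=\frac32|F(T)|\le(18g-15)k^2$. In the orientable case, $g=2h$ and $f\le h$ give $|E(T)|\le(\frac{117}{4}h-15)k^2$.
\end{proof}

\section{The torus}\label{S:torus}

Let $T$ be a $k$-irreducible triangulation of the torus, so that $|F(T)|=2|V(T)|$. Its lift $\tilde T$ to the plane is invariant under a lattice of translations $\Lambda\cong\mathbb Z^2$. Determinants of elements of $\Lambda$ are computed in a basis of $\Lambda$. An element $\alpha\in\Lambda$ is \define{systolic} if it is the class of an oriented systole, and the lifts of such systoles are the \define{$\alpha$-lines}. Systolic classes are primitive. By Lemma~\ref{le:annulus}, applied to $\tilde T/\langle\alpha\rangle$, every finite subpath of an $\alpha$-line is a shortest path. In particular, every finite subcomplex of $\tilde T$ that is a disk is covered.

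\begin{lemma}\label{le:periodic}
If $\alpha$ and $\beta$ are linearly independent systolic classes, then $|\det(\alpha,\beta)|\cdot|F(T)|\le4k^2$. If $\alpha+\beta$ is systolic as well, then $|\det(\alpha,\beta)|\cdot|F(T)|\le3k^2$.
\end{lemma}

\begin{proof}
We may assume that $(\alpha,\beta)$ is positively oriented, with determinant $\delta$. Fix a vertex $x$ and an integer $N$. Consider the triples
\[
\tau=(x,\ x+N\alpha,\ x+N\alpha+N\beta)\qquad\text{and}\qquad\tau'=(x,\ x+N\alpha+N\beta,\ x+N\beta).
\]
For a systolic class $\eta$ and any vertex $y$, we have $d(y,y+N\eta)\le Nk+O(1)$. So $\sigma(\tau)$ and $\sigma(\tau')$ are at most $s_N=\kappa k^2N^2+O(N)$, where $\kappa=4$ in general and $\kappa=3$ if $\alpha+\beta$ is systolic.

Keep $N$ fixed and let $M$ be large. Choose paths from $x$ to $x+N\alpha$ and from $x$ to $x+N\beta$. Using $4M$ translates of them, form a closed walk $W$ that follows the boundary of the parallelogram with corner $x$ and sides $MN\alpha$ and $MN\beta$. Define $A$ and $\varphi$ in a disk of $\tilde T$ that is large enough to contain all the faces and shortest paths used below. We estimate the sum $\varphi(W)$ of $\varphi$ over the edges of $W$ in two ways.

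By~\eqref{eq:stokes}, $\varphi(W)$ is the sum of $A(\Delta)$ over all faces, each weighted by the winding number of $W$ around it. This number is bounded on the $O(M)$ faces near $W$. Elsewhere it is $1$ inside the parallelogram and $0$ outside. Lemma~\ref{le:face} gives
\[
\varphi(W)\ge2M^2N^2\delta|F(T)|-O(M).
\]
On the other hand, replace each of the $4M$ paths by a single jump between its ends. Each replacement changes $\varphi(W)$ by the areas of a bounded number of triples of bounded diameter, which is $O(1)$ by Lemma~\ref{le:winding}. The resulting polygon is the boundary of the sum of $2M^2$ translates of $\tau$ and $\tau'$. By Lemma~\ref{le:winding} again, $\varphi(W)\le2M^2s_N+O(M)$. Letting $M\to\infty$ gives $N^2\delta|F(T)|\le s_N$, and we conclude by letting $N\to\infty$.
\end{proof}

The largest triangulations have only two systolic classes up to sign. To analyse them, we attach a coordinate to each class.

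\begin{lemma}\label{le:calibration}
For each systolic class $\alpha$, there are a $1$-Lipschitz function $f_\alpha\colon V(\tilde T)\to\mathbb Z$ and a homomorphism $\xi_\alpha\colon\Lambda\to\mathbb Z$ such that $\xi_\alpha(\alpha)=k$ and $f_\alpha(x+\eta)=f_\alpha(x)+\xi_\alpha(\eta)$ for all $x$ and $\eta$. In particular, $f_\alpha$ increases by one along each edge of each $\alpha$-line.
\end{lemma}

\begin{proof}
Complete $\alpha$ to a basis $(\alpha,\beta)$. Let $L$ be an $\alpha$-line, and let $\lambda$ number its vertices by consecutive integers in the direction of $\alpha$. Set
\[
t=\min_{x,y\in V(L)}\bigl(\lambda(x)-\lambda(y)+d(x,y+\beta)\bigr).
\]
The minimum exists, since this integer expression is at least $-d(y,y+\beta)$, which is bounded on $L$. On the disjoint lines $L+j\beta$, define $f(y+j\beta)=\lambda(y)+jt$.

We check that $f$ is $1$-Lipschitz. It is so on each line. A path between two lines meets all the intermediate ones, so it suffices to compare $x'\in L$ with $y'+\beta\in L+\beta$. The inequality $f(y'+\beta)-f(x')\le d(x',y'+\beta)$ is the definition of $t$. For the other one, let $(x,y)$ attain the minimum, and translate $(x',y')$ by a multiple of $\alpha$ so that $\lambda(y')\ge\lambda(y)$. Then
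\[
\lambda(x')-\lambda(x)\le d(x,x')\le d(x,y+\beta)+\lambda(y')-\lambda(y)+d(y'+\beta,x'),
\]
which rearranges to $f(x')-f(y'+\beta)\le d(x',y'+\beta)$. Now let $f_\alpha(v)$ be the minimum of $f(x)+d(x,v)$ over the vertices $x$ of all these lines. It has the required properties, with $\xi_\alpha(\beta)=t$.
\end{proof}

\begin{lemma}\label{le:two}
If the only systolic classes are $\pm\alpha$ and $\pm\beta$, where $(\alpha,\beta)$ is a basis of $\Lambda$, then $|V(T)|\le k^2+(k-2)^2$.
\end{lemma}

\begin{proof}
Orient the plane by $(\alpha,\beta)$, and extend $\Phi=(f_\alpha,f_\beta)$ linearly over the faces of $\tilde T$. Every edge lies on an $\alpha$-line or a $\beta$-line, so its image is a non-zero vector of $\{-1,0,1\}^2$. When three such vectors sum to zero, one is horizontal, one is vertical and one is diagonal. Hence every face is mapped to half of a unit square.

We claim that $\Phi$ preserves the orientation of each face. Name its corners $w,u,v$ so that $\Phi(u)-\Phi(w)=(\varepsilon,0)$ and $\Phi(v)-\Phi(w)=(0,\varepsilon')$, with $\varepsilon,\varepsilon'\in\{\pm1\}$. Then $wu$ lies on an $\varepsilon\alpha$-line $L$, and $wv$ starts a half-line of an $\varepsilon'\beta$-line. This half-line never returns to $L$. Indeed, if it did so at $x$, its length up to $x$ would be $d(w,x)=|f_\alpha(x)-f_\alpha(w)|$, although $f_\alpha$ is constant on its first edge. So $v$ is on the side of $L$ towards which $\varepsilon'\beta$ points. The triple $(w,u,v)$ thus has the orientation of $(\varepsilon\alpha,\varepsilon'\beta)$, which proves the claim.

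The translations $\alpha$ and $\beta$ shift $\Phi$ by vectors $(k,s)$ and $(t,k)$. Computing the signed area of the image of a fundamental domain gives
\[
|V(T)|=\tfrac12|F(T)|=k^2-st .
\]
These two vectors therefore span a lattice $\Lambda'$, and $\Phi$ induces a map of degree one from the torus to $\mathbb R^2/\Lambda'$. As it preserves orientation on all faces, a generic point has exactly one preimage, so the images of the faces tile the plane. Moreover $|V(T)|=|\mathbb Z^2/\Lambda'|$. Hence $\Phi$ identifies $\tilde T$ with the square grid with one diagonal added in each square.

If $st\ge0$ we are done. Otherwise, after negating $\beta$ and $f_\beta$ if needed, $s<0<t$. Then $\alpha$-lines use diagonals of direction $(1,-1)$ and $\beta$-lines use diagonals of direction $(1,1)$, so both kinds occur. Suppose that $t\ge k-1$. Each vertical edge lies on a $\beta$-line, and the next $k-1$ edges of this line must all have direction $(1,1)$. Every vertex is the top end of a vertical edge, so every square contains its diagonal of direction $(1,1)$, a contradiction. Thus $t\le k-2$. The same argument with horizontal edges gives $-s\le k-2$.
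\end{proof}

\torus*

\begin{proof}
If $\pm\alpha$ were the only systolic classes, $f_\alpha$ would change by $\pm1$ along all three edges of a face, which is impossible by parity. So there are two independent systolic classes. If some two have determinant at least $2$ in absolute value, Lemma~\ref{le:periodic} gives $|V(T)|\le k^2$. Otherwise, any two independent ones form a basis. If there are exactly two up to sign, Lemma~\ref{le:two} applies. If there are more, three of them can be written $\alpha$, $\beta$, $\alpha+\beta$ after changing signs, and Lemma~\ref{le:periodic} gives $|V(T)|\le3k^2/2$. For $k\ge7$, we have $3k^2/2\le k^2+(k-2)^2$.

For the example, call a point of $\mathbb Z^2$ \emph{even} if the sum of its coordinates is even. In each square of the grid, add the diagonal joining its two even corners. Take the quotient by the lattice spanned by $\alpha=(k,2-k)$ and $\beta=(k-2,k)$, which preserves parity. It has $k^2+(k-2)^2$ vertices. The vectors $\alpha$ and $\beta$ are orthogonal, with the same Euclidean norm, which is at least $k$. So all non-zero lattice vectors other than $\pm\alpha,\pm\beta$ have Euclidean norm at least $\sqrt2k$. It follows that every non-zero lattice vector has a coordinate of absolute value at least $k$. The edge-width is thus at least $k$, and in particular the quotient graph is simple.

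From any even point, two moves $(1,0)$ followed by $k-2$ moves $(1,-1)$ form a non-contractible closed walk of length $k$. So do two moves $(0,1)$ followed by $k-2$ moves $(1,1)$. These walks cover all edges.
\end{proof}

\section{The optimal constant}\label{S:open}

Let $C$ be the least constant such that every $k$-irreducible triangulation of every surface has at most $Ck^2g$ edges. Our results give $3\le C\le18$. Restricted to the projective plane or to the torus, the constant is exactly $3$. We conjecture that $C=3$, but we have not been able to prove it. This would also strengthen the bound of Joret and Wood~\cite{JW}, which remains better than Theorem~\ref{th:main} when $k=3$ and $g\ge2$.

One obstacle is that Proposition~\ref{pr:disk} only uses the shortness of the chords to ensure that every edge is close to the boundary. It ignores the fact that systoles in different classes cannot run together for long. Another is the cost of the lassos in Proposition~\ref{pr:cut}. Even with a single disk and $|E(H)|=kg$, our estimates would only give the constant $15/2$.

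\begin{thebibliography}{99}

\bibitem{BE} D.~W. Barnette and A.~L. Edelson. All 2-manifolds have finitely many minimal triangulations. \emph{Israel Journal of Mathematics}, 67, 1989.

\bibitem{BI} D.~Burago and S.~Ivanov. On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume. \emph{Annals of Mathematics}, 156, 2002.

\bibitem{Cos} M.~Cossarini. Discrete surfaces with length and area and minimal fillings of the circle. arXiv:2009.02415, 2020.

\bibitem{DFM} V.~Delecroix, O.~Fontaine and A.~de Mesmay. On the size of $k$-irreducible triangulations. In \emph{42nd International Symposium on Computational Geometry (SoCG 2026)}, LIPIcs 367, 38:1--38:16, 2026. arXiv:2603.20030.

\bibitem{Epp} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{14th ACM-SIAM Symposium on Discrete Algorithms}, 2003.

\bibitem{GRS} Z.~Gao, R.~B. Richter and P.~D. Seymour. Irreducible triangulations of surfaces. \emph{Journal of Combinatorial Theory, Series B}, 68, 1996.

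\bibitem{Iva} S.~Ivanov. Filling minimality of Finslerian 2-discs. \emph{Proceedings of the Steklov Institute of Mathematics}, 273, 2011. arXiv:0910.2257.

\bibitem{JW} G.~Joret and D.~R. Wood. Irreducible triangulations are small. \emph{Journal of Combinatorial Theory, Series B}, 100:446--455, 2010.

\bibitem{MN} A.~Malni\v{c} and R.~Nedela. $k$-minimal triangulations of surfaces. \emph{Acta Mathematica Universitatis Comenianae}, 64:57--76, 1995.

\bibitem{Mel} S.~Melzer. \emph{$k$-irreducible triangulations of 2-manifolds}. PhD thesis, Technische Universit\"at Dresden, 2019.

\bibitem{Sch93} A.~Schrijver. Graphs on the torus and geometry of numbers. \emph{Journal of Combinatorial Theory, Series B}, 58, 1993.

\bibitem{Sch94} A.~Schrijver. Classification of minimal graphs with given face-width on a torus. \emph{Journal of Combinatorial Theory, Series B}, 61, 1994.

\end{thebibliography}

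\end{document}
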